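# Boundary superconductivity in the BCS model: absence at strong coupling and sharp size at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the BCS model on the half-line with a point interaction, we prove that a Dirichlet boundary does not change the critical temperature at all when the coupling is large. This solves an open problem of Hainzl, Roos and Seiringer, with an explicit threshold. We also find the leading term of the shift at weak coupling, and show that these results hold for the nonlinear BCS functional. In three dimensions, for attractive potentials, we remove the small chemical potential hypothesis from the Roos–Seiringer theorem for the Dirichlet half-space.

## 1. Previous results and new results

Fix $\mu>0$. Let $h=-\partial_x^2-\mu$ on $\mathbb R_+$ with Dirichlet ($\#=D$) or Neumann ($\#=N$) boundary condition. For $T,v>0$ consider
$$H_T^\#=\frac{h_x+h_y}{\tanh(h_x/2T)+\tanh(h_y/2T)}-v\,\delta(x-y)$$
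on symmetric functions in $L^2(\mathbb R_+^2)$. The bulk critical temperature $T_c=T_c(v)$ is the unique solution of $vm_T=1$, where
$$m_T=\frac1\pi\int_0^\infty\frac{\tanh((k^2-\mu)/2T)}{k^2-\mu}\,dk$$
is strictly decreasing in $T$. On the half-line we set
$$T_c^\#=\inf\{T>0:H_T^\#\ge0\},\qquad \overline T_c^{\,\#}=\sup\{T>0:H_T^\#\not\ge0\}.$$
Then $T_c\le T_c^\#\le\overline T_c^{\,\#}$.

### Previous results

- Hainzl, Roos and Seiringer [1] proved that $T_c^D>T_c$ for sufficiently small $v$, and that $T_c^D/T_c\to1$ both as $v\to0$ and as $v\to\infty$. They left open whether $T_c^D=T_c$ for large $v$.
- Roos and Seiringer [2] extended the weak coupling results to general potentials on half-spaces in dimensions $d\le3$, and treated a quadrant in [3]. For $d=3$ they proved enhancement only for small $\mu$. For Dirichlet conditions and attractive potentials they conjectured it for all $\mu$ [2, Remark 1.5].
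- Roos [4] bounded the critical temperature of the nonlinear BCS functional from above by a temperature $T_u$. She proved $T_u/T_c\to1$ at weak coupling for a class of potentials, and at strong coupling for the Dirichlet model above.
- Samoilenka and Babaev [5] found the effect numerically. By a non-rigorous calculation they predicted the leading term in (1) below [5, Eq. (18)].

### New results

**Theorem 1.**

(a) *If $T_c(v)\ge 5\mu/6$, and in particular if $v\ge2\sqrt\mu$, then $T_c^D=\overline T_c^{\,D}=T_c$.*

(b) *If $T_c(v)\le\mu/4$, and in particular if $v\le\sqrt\mu$, then $T_c^D>T_c$.*

(c) *Let $T_*$ be any of $T_c^D,\overline T_c^{\,D},T_c^N,\overline T_c^{\,N}$. As $v/\sqrt\mu\to0$,*
$$\frac{T_*-T_c}{T_c}=\frac{7\zeta(3)}{4\pi^2}\,\frac{v^2}{\mu}+O\!\left(\frac{v^3}{\mu^{3/2}}\right).\tag{1}$$

We do not decide the range $\sqrt\mu<v<2\sqrt\mu$, and we do not prove that the behaviour changes only once there.

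Next we turn to the nonlinear theory. A *BCS state* is an operator
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,$$
on $L^2(\mathbb R_+)\oplus L^2(\mathbb R_+)$. The kernel of $\alpha$ is symmetric and lies in $H_0^1(\mathbb R_+^2)$ if $\#=D$, and in $H^1(\mathbb R_+^2)$ if $\#=N$. The normal state $\Gamma_0$ has $\alpha=0$ and $\gamma=\gamma_0:=(1+e^{h/T})^{-1}$. The free energy relative to $\Gamma_0$ is (see [4, §1.1])
$$\mathcal F_T(\Gamma)=\frac T2\,\mathcal H(\Gamma,\Gamma_0)-v\int_0^\infty|\alpha(x,x)|^2dx,$$
where
$$\mathcal H(\Gamma,\Gamma_0)=\operatorname{Tr}\big[\Gamma(\ln\Gamma-\ln\Gamma_0)+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma_0))\big].$$
In infinite dimensions, $\mathcal H$ is the limit of its values on compressions by increasing finite-rank projections tending strongly to $1$. The limit exists in $[0,\infty]$ and does not depend on the projections [6, Theorem 2].

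**Theorem 2.** *For all $v,T>0$ and both boundary conditions, $\mathcal F_T(\Gamma)\ge0$ for all BCS states if and only if $H_T^\#\ge0$.*

So the critical temperatures in Theorem 1 are exactly those of the nonlinear theory.

Finally, let $d=3$ and replace $v\delta(x-y)$ by $\lambda V(x-y)$. As in [2], we assume:

- $V\not\equiv0$ is radial, $(1+|\cdot|)V\in L^1$, and $V\in L^p$ for some $p>3/2$.
- The top eigenvalue of the operator with kernel $\widehat V(\sqrt\mu(\omega-\omega'))$ on $L^2(\mathbb S^2)$ is simple, with an even eigenfunction.

**Theorem 3.** *Let $\mu>0$ be arbitrary, and let $V\ge0$ satisfy these assumptions. For all sufficiently small $\lambda>0$, the critical temperature $\inf\{T:H_T\ge0\}$ on the Dirichlet half-space $\mathbb R_+\times\mathbb R^2$ is strictly larger than on $\mathbb R^3$.*

## 2. The Birman–Schwinger operator

Define
$$B(p,q)=\frac{\tanh(\xi_+/2T)+\tanh(\xi_-/2T)}{\xi_++\xi_-},\quad \xi_\pm=\frac{(p\pm q)^2}4-\mu,\qquad F(q)=B(0,q).$$
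We also write $B$ for the operator with this kernel on $L^2(\mathbb R_+)$. Let $L_T$ be the inverse of the kinetic term of $H_T^\#$. Let $A_T^\#\ge0$ be the operator on $L^2(\mathbb R_+)$ with kernel $L_T(x,x;y,y)$. We use three facts from [1, §2 and Lemma 4.2].

**(F1)** $H_T^\#\ge0$ if and only if $v\|A_T^\#\|\le1$. Moreover $\|A_T^\#\|\ge m_T$.

**(F2)** The corresponding operator on $\mathbb R$ is the Fourier multiplier $m_T(p)=\frac1{2\pi}\int_0^\infty B(p,q)\,dq$, and $m_T(0)=m_T$. Put
$$\ell=\ell(T)=\pi m_T=\tfrac12\int_0^\infty F,\qquad E(p)=\pi\big(m_T-m_T(p)\big).$$
After the unitary cosine transform,
$$Q^\#:=\pi(m_T-A_T^\#)=E\pm\tfrac12B,$$
with $+$ for $D$ and $-$ for $N$.

**(F3)** $\sup_{T>0}\|B\|<\infty$.

We also need a formula in position space. With $\omega_n=(2n+1)\pi T$, the partial fraction expansion of $\tanh$ gives
$$L_T=2T\sum_{n\in\mathbb Z}(h_x-i\omega_n)^{-1}(h_y+i\omega_n)^{-1}.\tag2$$
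Hence, with $G_n=(h-i\omega_n)^{-1}$,
$$A_T^\#(x,y)=4T\sum_{n\ge0}|G_n(x,y)|^2.\tag3$$
For $n\ge0$ write $k_n=\sqrt{\mu+i\omega_n}=\frac12(a_n+ib_n)$ with $a_n,b_n>0$. Set $\rho_n=\sqrt{\mu^2+\omega_n^2}$ and $w_n=2T/\rho_n$. Then
$$a_n^2=2(\rho_n+\mu),\qquad b_n^2=2(\rho_n-\mu).$$
Let $x_<=\min(x,y)$ and $x_>=\max(x,y)$. The Dirichlet Green function is $k_n^{-1}\sin(k_nx_<)e^{ik_nx_>}$, so
$$A_T^D=\sum_{n\ge0}w_nS_{a_n,b_n},\qquad S_{a,b}(x,y)=(\cosh bx_<-\cos ax_<)\,e^{-bx_>}.\tag4$$
For $\#=N$ the sign of the cosine is reversed. On $\mathbb R$ the Green function has modulus $e^{-b_n|x-y|/2}/(2|k_n|)$, so
$$m_T(p)=\sum_{n\ge0}\frac{w_nb_n}{b_n^2+p^2},\qquad m_T=\sum_{n\ge0}\frac{w_n}{b_n},\qquad E(p)=\pi\sum_{n\ge0}\frac{w_n}{b_n}\,\frac{p^2}{b_n^2+p^2}.\tag5$$

The Schur test applied to (4) shows that $A_T^\#$ is norm continuous in $T$ and that $\|A_T^\#\|\le4m_T$. In particular,
$$v\|A_T^\#\|=1\quad\text{at }T=T_c^\#\text{ and at }T=\overline T_c^{\,\#}.\tag6$$

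## 3. Strong coupling: proof of Theorem 1(a)

We bound each term of (4) by its bulk value.

**Lemma 4.** *If $a,b>0$ and $c:=b^2/(a^2+b^2)\ge 8/25$, then $S_{a,b}\le1/b$ as a quadratic form.*

*Proof.* By scaling take $b=1$. Write $a=\tan\theta$, so that $c=\cos^2\theta$. Define
$$W(t)=-e^{-t}\cos(at+2\theta),\qquad\text{so that}\qquad -W'(t)=e^{-t}(a\sin at-\cos at).$$
We have $S_{a,1}(x,y)=e^{-x-y}U(x_<)$ with $U(t)=e^t(\cosh t-\cos at)$. Note that $U(0)=0$ and $U'=e^{2t}(1-W')$.

Let $f\in C_c^\infty(\mathbb R_+)$ be real and put $\phi(t)=\int_t^\infty e^{t-x}f(x)\,dx$. Then $f=\phi-\phi'$, so
$$\|f\|^2=\|\phi\|^2+\|\phi'\|^2+\phi(0)^2.$$
Writing $U(x_<)=\int_0^{x_<}U'$, we get
$$\langle f,S_{a,1}f\rangle=\int_0^\infty(1-W')\phi^2=\|\phi\|^2+W(0)\phi(0)^2+2\int_0^\infty W\phi\phi'.$$
Since $1-W(0)=2c$, it follows that
$$\|f\|^2-\langle f,S_{a,1}f\rangle=\|\phi'\|^2+2c\,\phi(0)^2-2\int_0^\infty W\phi\phi'.\tag7$$

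Insert $\phi(t)=\phi(0)+\int_0^t\phi'$ into the last integral. By the Cauchy–Schwarz inequality on $\mathbb R_+$ and on $\mathbb R_+^2$,
$$\begin{aligned}2\int W\phi\phi'&=2\phi(0)\langle W,\phi'\rangle+\iint W(\max(s,t))\,\phi'(s)\phi'(t)\,ds\,dt\\&\le2c\,\phi(0)^2+\left[\frac{\|W\|^2}{2c}+\Big(2\int_0^\infty tW^2\,dt\Big)^{1/2}\right]\|\phi'\|^2.\end{aligned}$$
Using $(1-ia)^{-1}=e^{i\theta}\cos\theta$, we compute
$$\|W\|^2=\frac{1+\cos\theta\cos5\theta}4=\frac{1+c(16c^2-20c+5)}4,\qquad 2\int_0^\infty tW^2\,dt=\frac{1+c\cos6\theta}4.$$
The square bracket is therefore at most
$$\Lambda(c)=\frac1{8c}+\frac{16c^2-20c+5}8+\frac{\sqrt{1+c}}2.$$
This function is convex, because $\Lambda''\ge4-\frac18$. Also $\Lambda(8/25)=0.420425+\sqrt{0.33}<0.995$ and $\Lambda(1)<0.96$. Thus $\Lambda<1$ on $[8/25,1]$, and (7) is nonnegative. ∎

Let $T\ge5\mu/6$. For every $n\ge0$,
$$\frac\mu{\rho_n}\le\frac{6}{\sqrt{36+25\pi^2}}<\frac9{25},\qquad\text{so}\qquad\frac{b_n^2}{a_n^2+b_n^2}=\frac12\Big(1-\frac\mu{\rho_n}\Big)>\frac8{25}.$$
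Lemma 4, (4) and (5) give $A_T^D\le m_T$. By (F1),
$$\|A_T^D\|=m_T\qquad\text{for all }T\ge5\mu/6.$$
Suppose $T_c\ge5\mu/6$. For $T\ge T_c$ we have $v\|A_T^D\|=vm_T\le1$. For $T<T_c$ we have $v\|A_T^D\|\ge vm_T>1$. So $H_T^D\ge0$ exactly when $T\ge T_c$.

It remains to show that $v\ge2\sqrt\mu$ implies $T_c\ge5\mu/6$. For this we need $\sqrt\mu\,m_{5\mu/6}\ge\frac12$. By scaling take $T=1$ and $\mu=6/5$. Then
$$\sqrt\mu\,m_T=\sqrt{12/5}\,\sum_{n\ge0}\rho_n^{-1}(\rho_n-\mu)^{-1/2}.$$
The term $n=0$ exceeds $0.202$. Each term is at least $\omega_n^{-3/2}$, since $1-s\le(1-s^2)^{3/2}$ for $s=\mu/\rho_n\le9/25$. Moreover
$$\sum_{n\ge1}\omega_n^{-3/2}=\pi^{-3/2}\big((1-2^{-3/2})\zeta(3/2)-1\big)>0.123.$$
Finally $0.325\sqrt{12/5}>\frac12$. ∎

## 4. An explicit range of enhancement: proof of Theorem 1(b)

We show that $Q^D\not\ge0$ whenever $T\le\mu/4$. If $T_c\le\mu/4$, this gives $v\|A_T^D\|>1$ for all $T\le T_c$. Then $T_c^D>T_c$ by (6).

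Let $\delta_\varepsilon=\varepsilon^{-1}1_{[0,\varepsilon]}$ and $\psi_\varepsilon=\delta_\varepsilon-F/(2\ell)$. This trial state is suggested by [5, Eq. (15)]. By (5), $E(p)=O(p^2)$. So, as $\varepsilon\to0$,
$$\langle\delta_\varepsilon,Q^D\delta_\varepsilon\rangle\to\tfrac12F(0),\qquad\langle\delta_\varepsilon,Q^DF\rangle\to\tfrac12\|F\|^2.$$
Also $Q^D\le\ell$, since $A_T^D\ge0$. Hence
$$\lim_{\varepsilon\to0}\langle\psi_\varepsilon,Q^D\psi_\varepsilon\rangle\le\frac{F(0)}2-\frac{\|F\|^2}{4\ell}=-\frac1{4\ell}\int_0^\infty F\,(F-F(0))\,dq.$$
Put $\nu=\mu/2T\ge2$ and substitute $q^2=4\mu(1+t)$. The last integral is a positive multiple of
$$I=\int_{-1}^\infty\frac{r(t)(r(t)-1)}{\sqrt{1+t}}\,dt,\qquad r(t)=\frac{\tanh\nu t}{t\tanh\nu}.$$

The function $r$ is even. On $(0,1)$ it is at least $1$, decreasing in $t$ and increasing in $\nu$. Evaluating at $\nu=2$ gives $r(\frac14)>1.9$, $r(\frac12)>1.5$ and $r(\frac34)>1.2$. Since $(1+t)^{-1/2}+(1-t)^{-1/2}\ge2$, the interval $(-1,1)$ contributes at least
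$$\tfrac12(1.71+0.75+0.24)=1.35.$$
For $t>1$ we have $1/t\le r\le\min\{1,1/(t\tanh2)\}$. So this range contributes at least
$$-\frac1{\tanh2}\int_1^\infty\frac{t-1}{t^2\sqrt{1+t}}\,dt=-\frac{3\ln(1+\sqrt2)-\sqrt2}{\tanh2}>-1.28.$$
Thus $I>0$, and $Q^D\not\ge0$.

Finally, $v\le\sqrt\mu$ implies $T_c\le\mu/4$, because
$$\pi\sqrt\mu\,m_{\mu/4}\le\int_0^\infty\min\{2,|k^2-1|^{-1}\}\,dk=\ln(1+\sqrt2)+\sqrt6-\sqrt2+\ln(\sqrt2+\sqrt3)<3.07<\pi.\qquad∎$$

## 5. Weak coupling: proof of Theorem 1(c)

By scaling take $\mu=1$. In this section $T$ is small, and $c,C$ denote positive absolute constants. Differentiating the definition of $m_T$ gives
$$-T\ell'(T)=\frac12\int_{-1/2T}^\infty\frac{\operatorname{sech}^2x}{\sqrt{1+2Tx}}\,dx=1+O(T).\tag8$$
In particular $\ell=\ln(1/T)+O(1)$.

**Proposition 5.** *For both boundary conditions, as $T\to0$,*
$$-\inf\sigma(Q^\#)=\eta_*+O(\ell^{-3}),\qquad \eta_*:=\frac{7\zeta(3)}{4\ell^2}.$$

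*Proof.* **Step 1: the function $E$.** We have $b_n=\omega_n\sqrt{2/(1+\rho_n)}\le\omega_n$. Also $\rho_n^{-1}b_n^{-3}=\omega_n^{-3}(1+O(\omega_n))$, uniformly in $n$. Hence
$$\kappa:=\pi\sum_{n\ge0}\frac{w_n}{b_n^3}=\frac{7\zeta(3)}{4\pi^2T^2}\,(1+O(T)).\tag9$$
By (5), $E$ is increasing and $\kappa p^2/(1+p^2/b_0^2)\le E(p)\le\kappa p^2$. Therefore, for all $\eta>0$,
$$0\le\frac1{E(p)+\eta}-\frac1{\kappa p^2+\eta}\le\frac1{\kappa b_0^2}\le C.\tag{10}$$
We also have
$$E(p)\ge c\,p^2/T^2\ \ (p\le T),\qquad E(\sqrt T)\ge c\,\ell,\qquad E(p)=\ell+O(1)\ \ (p\ge1).\tag{11}$$
The first bound follows from the lower bound on $E$ just stated. For the second, keep only the terms with $\omega_n\le\sqrt T$ in (5). For the third, use $m_T(1)\le CT\sum_n\min\{1,\omega_n^{-3/2}\}\le C$.

**Step 2: the kernel $B$.** On $[0,1]^2$ we have $|\xi_++\xi_-|\ge1$, so $0\le B\le2$ there. Summing residues gives $\int_{\mathbb R}x^{-2}\tanh^2x\,dx=28\zeta(3)/\pi^2$. Hence
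$$\int_1^\infty F^2\,dq=\frac1{2T}\int_{-3/8T}^\infty\frac{\tanh^2x}{x^2}\,\frac{dx}{\sqrt{1+2Tx}}=\frac{14\zeta(3)}{\pi^2T}\,(1+O(T\ell)).\tag{12}$$
In particular $\|F\|^2\le C/T$.

Let $g_n(q)=(q^2/4-1-i\omega_n)^{-1}$. By the expansion (2),
$$B(p,q)=2T\sum_{n\in\mathbb Z}g_n(q+p)\overline{g_n(q-p)},\qquad F=2T\sum_{n\in\mathbb Z}|g_n|^2.$$
Since $(1+|q|)|g_n(q)|\le C/T$, we have $|g_n^{(j)}|\le CT^{-j}|g_n|$ for $j=1,2$. It follows that
$$|\partial_p^2B(p,q)|\le CT^{-2}\big(F(q+p)+F(q-p)\big).$$
As $B$ is even in $p$, Taylor's formula gives
$$\|B(p,\cdot)-F\|\le C\,p^2T^{-5/2}.\tag{13}$$

**Step 3: block decomposition.** Let $\eta\in[\eta_*/2,2\eta_*]$. All estimates below are uniform in $\eta$. Put
$$J=\tfrac12(E+\eta)^{-1/2}B(E+\eta)^{-1/2}.$$
Then $Q^\#+\eta\ge0$ if and only if $1\pm J\ge0$. Decompose $J$ into blocks according to $L^2(0,1)\oplus L^2(1,\infty)$. By (11) and (F3), $\|J_{22}\|\le C/\ell$. Using the Hilbert–Schmidt norm and (11),
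$$\|J_{11}\|\le\int_0^1\frac{dp}{E+\eta}\le\frac{\sqrt T}\eta+\frac C\ell=O(\ell^{-1}).$$
The off-diagonal part of $J$ has symmetric spectrum with extreme points $\pm\|J_{12}\|$. So, for both signs,
$$\inf\sigma(\pm J)=-\|J_{12}\|+O(\ell^{-1}).\tag{14}$$

**Step 4: the off-diagonal block.** By the last estimate in (11),
$$\|J_{12}\|^2=\frac{1+O(\ell^{-1})}{4\ell}\,\sup_\chi\int_0^1\frac{|\langle B(p,\cdot),\chi\rangle|^2}{E(p)+\eta}\,dp,$$
where $\chi$ ranges over unit vectors in $L^2(1,\infty)$. The range $p>T$ contributes at most $\|B\|^2/E(T)=O(1)$ to the integral. For $p\le T$, (13) gives
$$|\langle B(p,\cdot),\chi\rangle|^2=|\langle F,\chi\rangle|^2+O(p^2/T^3).$$
By (11), this error also contributes $O(1)$. By (9) and (10),
$$\int_0^T\frac{dp}{E+\eta}=\frac\pi{2\sqrt{\kappa\eta}}+O(T).$$
Using (9) and (12), the supremum therefore equals
$$\frac\pi{2\sqrt{\kappa\eta}}\int_1^\infty F^2+O(1)=2\sqrt{7\zeta(3)/\eta}+O(1).$$
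Thus $\|J_{12}\|^2=\sqrt{\eta_*/\eta}+O(\ell^{-1})$.

By (14), there is a constant $C'$ such that $Q^\#+\eta\ge0$ holds for $\eta=\eta_*(1+C'/\ell)$ and fails for $\eta=\eta_*(1-C'/\ell)$. ∎

Now take $T=T_*$. By (6),
$$\ell(T_c)=\frac\pi v=\ell(T_*)-\inf\sigma(Q^\#).$$
By (F1), (F3) and $E\ge0$, the last term is bounded uniformly in $T$. Hence $\ell(T_*)=\pi/v+O(1)$ and $T_*=O(e^{-\pi/v})$. Equation (8) and Proposition 5 then give
$$(1+O(T_*))\ln\frac{T_*}{T_c}=\ell(T_c)-\ell(T_*)=\frac{7\zeta(3)}{4\pi^2}v^2+O(v^3).$$
This proves (1). ∎

## 6. The nonlinear functional: proof of Theorem 2

One direction is the known linear instability criterion [4, §1.1], which we recall. Suppose $\langle\alpha,H_T^\#\alpha\rangle<0$. By density we may take $\alpha$ supported, in both variables, in a bounded spectral subspace of $h$. On that subspace $\gamma_0$ is bounded away from $0$ and $1$. So $(\gamma_0,t\alpha)$ defines a BCS state for small $t$, and its free energy is $t^2\langle\alpha,H_T^\#\alpha\rangle+O(t^3)<0$.

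By (F1), the other direction follows from the inequality
$$\frac T2\,\mathcal H(\Gamma,\Gamma_0)\ge\|A_T^\#\|^{-1}\int_0^\infty|\alpha(x,x)|^2dx,\tag{15}$$
which we now prove for every BCS state. We use the standard Matsubara determinant formula for the free energy. Removing the phase of the pair field is similar in spirit to arguments for the attractive Hubbard model [7].

**Step 1: finite dimensions.** Let $h$ be a real symmetric matrix, $G_n=(h-i\omega_n)^{-1}$, and let $Y$ be any complex matrix of the same size. Put $K=YY^t$ and
$$\mathbb H_K=\begin{pmatrix}h&-2K\\-2\bar K&-h\end{pmatrix}.$$
This matrix is Hermitian and traceless. The Gibbs variational principle and the product $\cosh(s/2T)=\prod_{n\ge0}(1+s^2/\omega_n^2)$ give
$$\begin{aligned}\frac T2\mathcal H(\Gamma,\Gamma_0)-2\operatorname{Re}\operatorname{Tr}\bar K\alpha&\ge-\frac T2\operatorname{Tr}\Big[\ln\cosh\frac{\mathbb H_K}{2T}-\ln\cosh\frac{\mathbb H_0}{2T}\Big]\\&=-T\sum_{n\ge0}\ln\left|\frac{\det(\mathbb H_K-i\omega_n)}{\det(\mathbb H_0-i\omega_n)}\right|.\end{aligned}$$
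By the Schur complement formula, the ratio of determinants equals
$$\det(1+4\bar G_n\bar KG_nK)=\det(1+4\bar X_nX_n),\qquad X_n=Y^*G_nY.$$
Its modulus is at most $\exp(4\|\bar X_nX_n\|_1)\le\exp(4\|X_n\|_{\rm HS}^2)$. Hence
$$\frac T2\mathcal H(\Gamma,\Gamma_0)\ge2\operatorname{Re}\operatorname{Tr}\bar K\alpha-4T\sum_{n\ge0}\|Y^*G_nY\|_{\rm HS}^2.\tag{16}$$

**Step 2: the half-line.** We claim that (16) holds on $L^2(\mathbb R_+)$ whenever $Y=\Pi Y\Pi$ for a real finite-rank projection $\Pi$.

Choose real finite-rank projections $P_k\ge\Pi$ increasing to $1$. On the range of $P_k$, the eigenvalues of $P_k\gamma_0P_k$ lie in $(0,1)$. So there $P_k\gamma_0P_k=(1+e^{h_k/T})^{-1}$ for a real symmetric matrix $h_k$. Apply (16) to $h_k$ and the compression of $\Gamma$ by $P_k\oplus P_k$.

As $k\to\infty$, the left side converges to $\frac T2\mathcal H(\Gamma,\Gamma_0)$ by definition. The function $s\mapsto(T\ln\frac{1-s}s-i\omega_n)^{-1}$ extends continuously to $[0,1]$, and $P_k\gamma_0P_k\to\gamma_0$ strongly. Hence
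$$Y^*(h_k-i\omega_n)^{-1}Y\to Y^*G_nY.$$
The summands in (16) are $O(\omega_n^{-2})$ uniformly in $k$, so the claim follows by dominated convergence.

**Step 3: the choice of $Y$.** For $1\le j\le j_0$ let
$$I_j=((j-1)\varepsilon,j\varepsilon),\qquad e_j=\varepsilon^{-1/2}1_{I_j},\qquad\alpha_j=\varepsilon^{-2}\iint_{I_j^2}\alpha.$$
Let $\Pi$ project onto the span of the $e_j$. Set $\Delta=\|A_T^\#\|^{-1}\sum_j\alpha_j1_{I_j}$ and $Y=\sqrt\Delta\,\Pi$, with a fixed choice of square root on each $I_j$. Then
$$\operatorname{Tr}\bar K\alpha=\|A_T^\#\|^{-1}\varepsilon\sum_j|\alpha_j|^2.$$
Dropping the projections $\Pi$ and using (3),
$$4T\sum_{n\ge0}\|Y^*G_nY\|_{\rm HS}^2\le\langle|\Delta|,A_T^\#|\Delta|\rangle\le\|A_T^\#\|^{-1}\varepsilon\sum_j|\alpha_j|^2.$$
So (16) gives $\frac T2\mathcal H(\Gamma,\Gamma_0)\ge\|A_T^\#\|^{-1}\varepsilon\sum_j|\alpha_j|^2$. The trace and Poincaré inequalities on a square give
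$$\int_{I_j}|\alpha(x,x)-\alpha_j|^2dx\le C\varepsilon\iint_{I_j^2}|\nabla\alpha|^2.$$
Letting $j_0\to\infty$ and then $\varepsilon\to0$ proves (15). ∎

## 7. Three dimensions: proof of Theorem 3

Let $j(s)=\sin s/s$. For $r\in\mathbb R^3$ and $z\in\mathbb R$ write $s=|(z,r_2,r_3)|$, and define
$$\mathfrak m(r)=\int_{\mathbb R}\Big[j(s)^2-\big(j(s)-j(|r|)\big)^2\,1_{|z|<|r_1|}\Big]dz-\pi j(|r|)^2.$$
Roos and Seiringer [2, Theorem 1.3] proved that, under our assumptions, the conclusion of Theorem 3 holds provided
$$\int_{\mathbb R^3} V(r)\,\mathfrak m(\sqrt\mu\,r)\,dr>0.$$
Their function $\widetilde m_3^D(r;\mu)$ equals $\frac2{\pi\sqrt\mu}\mathfrak m(\sqrt\mu\,r)$. Since $V\ge0$ is radial, it suffices to prove the following statement, which was suggested by their numerics.

**Proposition 6.** *The mean $M(R)$ of $\mathfrak m$ over the sphere $|r|=R$ is positive for every $R>0$.*

*Proof.* We first derive formulas for $M$ (compare [2, §5]). On the sphere, $|r_1|$ is uniformly distributed on $[0,R]$, and $s^2=z^2+R^2-r_1^2$. Change variables from $z$ to $s=Rt$ and integrate over $r_1$ first. This shows that the spherical means of $\int_{|z|<|r_1|}u(s)\,dz$ and $\int_{|z|>|r_1|}u(s)\,dz$ are, respectively,
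$$2R\int_0^1u(Rt)\,t\operatorname{artanh}t\,dt\qquad\text{and}\qquad2R\int_1^\infty u(Rt)\,t\operatorname{arcoth}t\,dt.\tag{17}$$

We use the sine and cosine integrals, and $\operatorname{Cin}x=\int_0^x\frac{1-\cos t}t\,dt=\gamma_E+\ln x-\operatorname{Ci}x$. Recall that
$$\operatorname{Si}x=\tfrac\pi2-f\cos x-g\sin x,\qquad\operatorname{Ci}x=f\sin x-g\cos x,\tag{18}$$
where $f=\int_0^\infty\frac{xe^{-y}}{x^2+y^2}dy$ and $g=\int_0^\infty\frac{ye^{-y}}{x^2+y^2}dy$. Clearly $f\le1/x$ and $0\le g\le1/x^2$. Jensen's inequality gives $f\ge x/(x^2+2)$.

**Case $R\le\pi$.** By (17), $RM=Z_1-Z_2$, where
$$Z_1=\int_0^\infty\frac{\sin^2Rt}t\ln\Big|\frac{1+t}{1-t}\Big|\,dt-\frac{\pi\sin^2R}R,\qquad Z_2=2\int_0^1(\sin Rt-t\sin R)^2\,\frac{\operatorname{artanh}t}t\,dt.$$
We have
$$\frac{\sin^2Rt}t=\frac12\int_0^{2R}\sin kt\,dk,\qquad \ln\Big|\frac{1+t}{1-t}\Big|=2\int_0^\infty j(k)\sin kt\,dk.$$
Parseval's identity for the sine transform then gives $Z_1=\frac\pi2\operatorname{Si}(2R)-\pi\sin^2R/R$. Consequently
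$$\frac{Z_1'(R)}{R^3}=\frac{\pi j(R)}R\int_0^1t^2j(Rt)\,dt,$$
which is decreasing on $(0,\pi]$. Since $Z_1(0)=0$, the ratio $Z_1/R^4$ is also decreasing there. By (18),
$$\frac{Z_1(R)}{R^4}\ge\frac{Z_1(\pi)}{\pi^4}\ge\frac{\pi^2-1}{4\pi^4}>0.022.$$
The function $\sin Rt-t\sin R$ vanishes at $t=0,1$ and has second derivative bounded by $R^2$. So its modulus is at most $\frac12R^2t(1-t)$, and
$$\frac{Z_2}{R^4}\le\frac12\int_0^1t(1-t)^2\operatorname{artanh}t\,dt=\frac14-\frac{\ln2}3<0.019.$$
Hence $M(R)>0$.

**Case $x:=2R\ge2\pi$.** Expanding the square in $\mathfrak m$ and using (17),
$$RM=\int_1^\infty(1-\cos xt)\frac{\operatorname{arcoth}t}t\,dt+4\sin R\int_0^1\sin(Rt)\operatorname{artanh}t\,dt-\Big(1+\frac\pi R\Big)\sin^2R.$$
Integration by parts shows that the second integral equals $(\sin R\operatorname{Si}x-\cos R\operatorname{Cin}x)/x$.

For the first integral, write
$$\frac{\operatorname{arcoth}t}t=\int_0^\infty e^{-(t-1)y}\tau(y)\,dy,\qquad\tau(y)=e^{-y}\sum_{k\ge0}\frac{y^{2k+1}}{(2k+1)(2k+1)!}.$$
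The first integral then equals $\frac{\pi^2}8-c_1\cos x+s_1\sin x$, where
$$c_1=\int_0^\infty\frac{y\,\tau(y)}{x^2+y^2}\,dy,\qquad s_1=\int_0^\infty\frac{x\,\tau(y)}{x^2+y^2}\,dy.$$
Inserting (18), we obtain
$$RM=\Big(\frac{\pi^2}8-\frac12+\epsilon\Big)+\Big(\frac12-\epsilon-c_1\Big)\cos x-\beta\sin x,\tag{19}$$
where $\epsilon=2f/x$ and $\beta=\frac2x(\gamma_E+\ln x+g)-s_1$.

Comparing power series,
$$2\sinh(y/2)\le e^y\tau(y)\le\min\{\sinh y,\ 2(\cosh y-1)/y\}.$$
Hence $e^{-y/2}-e^{-3y/2}\le\tau(y)\le\min\{1,1/y\}$. The upper bound yields
$$0\le c_1\le\frac\pi{2x}\le\frac14,\qquad xs_1\le1+\tfrac12\ln(1+x^2).$$
The lower bound has integral $4/3$ and second moment at most $16$. Jensen's inequality therefore gives
$$s_1\ge\frac{4x}{3(x^2+12)}\ge\frac1x.$$
It follows that
$$0\le\tfrac12-\epsilon-c_1\le\tfrac12-\epsilon,\qquad0\le x\beta\le2\ln x+0.21.$$

By the Cauchy–Schwarz inequality, (19) is positive provided
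$$\beta^2<\Big(\frac{\pi^2}8-\frac12+\epsilon\Big)^2-\Big(\frac12-\epsilon\Big)^2=\frac{\pi^2}8\Big(\frac{\pi^2}8-1+2\epsilon\Big).$$
Since $\epsilon\ge2/(x^2+2)$ and $x\ge2\pi$, it suffices that
$$(2\ln x+0.21)^2<0.288\,x^2+4.69.$$
At $x=2\pi$ the left side is below $15.2$ and the right side is above $16$. For $x\ge2\pi$ the derivative of the left side is below $2.5$, while that of the right side is above $3.6$. This proves Proposition 6, and hence Theorem 3. ∎

## References

Numbered statements refer to the arXiv versions.

[1] C. Hainzl, B. Roos, R. Seiringer, *Boundary superconductivity in the BCS model*, J. Spectr. Theory 12 (2022), 1507–1540. arXiv:2201.08090.

[2] B. Roos, R. Seiringer, *BCS critical temperature on half-spaces*, Arch. Ration. Mech. Anal. 249 (2025), 20. arXiv:2306.05824.

[3] B. Roos, R. Seiringer, *Enhanced superconductivity at a corner for the linear BCS equation*, arXiv:2308.07115.

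[4] B. Roos, *Linear criterion for an upper bound on the Bardeen–Cooper–Schrieffer critical temperature*, arXiv:2407.00796.

[5] A. Samoilenka, E. Babaev, *Boundary states with elevated critical temperatures in Bardeen–Cooper–Schrieffer superconductors*, Phys. Rev. B 101 (2020), 134512. arXiv:1904.10942.

[6] M. Lewin, J. Sabin, *A family of monotone quantum relative entropies*, Lett. Math. Phys. 104 (2014), 691–705. arXiv:1309.4046.

[7] V. Bach, E. H. Lieb, J. P. Solovej, *Generalized Hartree–Fock theory and the Hubbard model*, J. Stat. Phys. 76 (1994), 3–89.
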